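\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{On the Efficiency of Simultaneous All-Pay Auctions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Christodoulou, Sgouritsa and Tang that simultaneous all-pay auctions with fractionally subadditive bidders have mixed price of anarchy at most $1.82$. The proof applies the equilibrium condition to three explicit deviations and needs no information about the supports, atoms or densities of the equilibrium bids. It gives the slightly better constant $216/119<1.816$, for every tie-breaking rule. It also avoids an independence claim in the original argument that can fail when a player's bids are correlated across items.
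\end{abstract}

\section{Introduction}

In lobbying, patent races and other contests, effort is spent before the winner is known and is never refunded. The \emph{all-pay} auction models this by giving the prize to the highest bidder and charging everyone. When several prizes are contested at once, a player's value for one of them may depend on which others she obtains, and the equilibria become hard to describe.

In this paper we bound the welfare of these equilibria without describing them. We consider one all-pay auction per item, with bidders whose valuations are fractionally subadditive (XOS), and we measure inefficiency by the \emph{price of anarchy}~\cite{KP99}. The main theorem of Christodoulou, Sgouritsa and Tang~\cite[Theorem~3.1]{CST15} bounds it by $1.82$ for mixed Nash equilibria. Our aim is a simpler proof of that theorem.

\subsection{Contribution}

\noindent\emph{A proof by three deviations.}
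In the first deviation, which is standard, a bidder competes for her bundle in the optimal allocation. In the second, she \emph{caps} her equilibrium bids at random levels. In the third, she \emph{replays} the auction: she simulates the equilibrium and, on each item won in the simulation, bids the simulated price or the $1/3$-quantile of the price distribution, whichever is larger.

The idea is as follows. The standard analysis counts only the winning bids as revenue, so it can be improved if the losing bids are large. If they are small, then replaying is cheap, and capping shows that it recovers much of the bidder's value. In that case the utilities are large. One elementary inequality about independent bids balances the two effects and gives the bound $216/119$. The same argument covers Bayes--Nash equilibria with independent valuations.

\smallskip\noindent\emph{Comparison with the original proof.}
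The proof in~\cite{CST15} develops a series of lemmas on the supports and atoms of equilibrium bids, and derives first-order conditions from them. It then solves a minimization problem in $2n$ variables and an extremal problem over distribution functions. None of these steps is needed here, and we use no external result. The original proof also treats winning an item as independent of that item's marginal value. This is not true in general (Appendix~\ref{app:correlation}), and our proof does not assume it.

\subsection{Related work}

Baye, Kovenock and de Vries~\cite{BKV96} determined the equilibria of the single-item all-pay auction with complete information. For simultaneous all-pay auctions with XOS bidders, Syrgkanis and Tardos~\cite{ST13} obtained the upper bound $2$ by smoothness, also in the Bayesian setting. Christodoulou, Kov\'acs, Sgouritsa and Tang~\cite{CKST16} proved a lower bound of $e/(e-1)$, and showed that $2$ is the exact value for subadditive bidders. We know of no earlier argument for a bound below $2$ in the XOS case other than that of~\cite{CST15}.

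Kroll, Sch\"afer and Tsikiridis~\cite[Theorem~C.6]{KST26} showed that $2$ cannot be improved for coarse correlated equilibria, even with one item. Like~\cite{CST15}, we go below $2$ by using the independence of different players' bids. For the single-item first-price auction, independence was used to go beyond smoothness by Hoy, Taggart and Wang~\cite{HTW18} and by Jin and Lu~\cite{JL23}.

Several of our ingredients are borrowed. The first deviation, the quantity $A_j$ and its use to bound the distribution of the highest bid come from~\cite{CKST16,CST15}. The plan of combining these with a second inequality is from~\cite{CST15}, and capping can be viewed as an integrated substitute for the first-order conditions used there. Bidding an independent sample of the prices is an idea of Feldman, Fu, Gravin and Lucier~\cite{FFGL13}. What we add is the matched pair of cap and replay deviations (Lemma~\ref{lem:two}) and the inequality that exploits it (Lemma~\ref{lem:three}).

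\section{Preliminaries}

There are $n\ge2$ bidders and $m$ items. Bidder $i$ submits a bid $b_{ij}\ge0$ for every item $j$. Each item goes to one of its highest bidders, with ties resolved by an arbitrary, possibly randomized, rule. If bidder $i$ receives the set $X_i$, her utility is $v_i(X_i)-\sum_j b_{ij}$.

\begin{definition}[XOS valuations]
A valuation $v:2^{[m]}\to\mathbb R_{\ge0}$ is \emph{XOS} if it is the maximum of finitely many additive functions with non-negative weights.
\end{definition}

We say that $w\in\mathbb R_{\ge0}^m$ is \emph{dominated} by $v$ if $\sum_{j\in T}w_j\le v(T)$ for all $T\subseteq[m]$. For every set $S$, an XOS valuation has a \emph{supporting vector}: a dominated vector that vanishes outside $S$ and whose entries sum to $v(S)$. To get one, take an additive function attaining the maximum at $S$ and set its weights outside $S$ to zero. We fix such a vector for every bidder and set.

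\begin{definition}[Nash equilibria and price of anarchy]
A product distribution $\B=\times_iB_i$ over bid profiles is a \emph{mixed Nash equilibrium} if no bidder can raise her expected utility by switching to a fixed bid vector. Its social welfare is $SW(\B)=\E\sum_iv_i(X_i)$. The \emph{mixed price of anarchy} is the supremum of $SW(\OO)/SW(\B)$ over all instances and equilibria, where $\OO=(O_1,\dots,O_n)$ is a partition of the items maximizing $SW(\OO)=\sum_iv_i(O_i)$.
\end{definition}

Fix an equilibrium $\B$ and let $\bb\sim\B$. The bids of one player on different items may be correlated arbitrarily. We call $p_{ij}=\max_{k\ne i}b_{kj}$ the \emph{price} of item $j$ for bidder $i$. Following~\cite{CST15}, we write $G_{ij}$, $F_{ij}$ and $F_j$ for the cumulative distribution functions (CDFs) of $b_{ij}$, $p_{ij}$ and $\max_kb_{kj}$. Note that $F_j\le F_{ij}$. We also write $a^+=\max\{a,0\}$.

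Let $u_i$ be the expected utility of bidder $i$, and let $U=\sum_iu_i$. Since she can bid zero, $u_i\ge0$, so all bids have finite expectation. Welfare is utility plus revenue:
\[
SW(\B)=U+\sum_j\int_0^\infty\sum_i\bigl(1-G_{ij}(x)\bigr)\,dx .
\]
We use the equilibrium condition in the following form.

\begin{lemma}\label{lem:dev}
Let $d\in\mathbb R^m_{\ge0}$ be an integrable random vector independent of the other players' bids $\bb_{-i}$. Let $w$ be any random vector that is always dominated by $v_i$; it may depend on both $d$ and $\bb_{-i}$. Then
\[
u_i\ge\sum_j\E\bigl[w_j\one\{p_{ij}\le d_j\}-d_j\bigr].
\]
\end{lemma}

\begin{proof}
Bidding $d_j+\varepsilon$ on every item $j$ is a mixture of fixed deviations, so it earns at most $u_i$. Under any tie-breaking rule it wins a superset of $T=\{j:p_{ij}\le d_j\}$, which is worth at least $\sum_{j\in T}w_j$. Let $\varepsilon\downarrow0$.
\end{proof}

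\section{Combinatorial Auctions}

We begin with the theorem and reduce it to three inequalities, each of which is proved in its own subsection.

\begin{theorem}\label{thm:main}
For XOS bidders and any tie-breaking rule, the mixed price of anarchy of simultaneous all-pay auctions is at most $216/119<1.82$.
\end{theorem}

\begin{proof}
For $j\in O_i$, let $o_j$ be the $j$th entry of the supporting vector of $v_i$ at $O_i$, so that $SW(\OO)=\sum_jo_j$. Define
\[
A_j=\max_{x\ge0}\{o_jF_j(x)-x\},
\qquad
t_{ij}=\min\{x\ge0:F_{ij}(x)\ge1/3\}.
\]
Both extrema are attained, because CDFs are non-decreasing and right-continuous. Let $y_j$ be the random variable $\max\{p_{ij},t_{ij}\}$, where $i$ is the winner of item $j$. It has finite expectation. Finally, put
\[
D_j(x)=\sum_i\bigl(1-G_{ij}(x)\bigr)\bigl(3F_{ij}(x)-1\bigr)^+-3\Pr[y_j>x],
\qquad
\psi(s)=\min\{7,\,12(1-s)\}.
\]
Lemmas~\ref{lem:one}, \ref{lem:two} and~\ref{lem:three} below show that
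\begin{align}
U&\ge\sum_jA_j,\label{eq:one}\\
3U&\ge SW(\B)+\sum_j\int_0^\infty D_j(x)\,dx,\label{eq:two}\\
10\sum_i\bigl(1-G_{ij}(x)\bigr)+D_j(x)&\ge\psi\bigl(F_j(x)\bigr)
\qquad\text{for all $j$ and all $x\ge0$.}\label{eq:three}
\end{align}
Write $10\,SW(\B)$ as $7U+3U$ plus ten times the revenue. The three inequalities then give
\[
9\,SW(\B)\ge\sum_j\Bigl(7A_j+\int_0^\infty\psi\bigl(F_j(x)\bigr)\,dx\Bigr).
\]
On $[0,1]$ the function $\psi$ is non-increasing and lies between $0$ and $7$. In particular, every summand is non-negative. If $o_j>0$, the definition of $A_j$ gives $0\le A_j\le o_j$ and $F_j(x)\le(A_j+x)/o_j$. Hence the $j$th summand is at least
\[
\int_0^{A_j}\psi\Bigl(\frac{x}{o_j}\Bigr)dx+\int_0^{o_j-A_j}\psi\Bigl(\frac{A_j+x}{o_j}\Bigr)dx
=o_j\int_0^1\psi(s)\,ds
=\Bigl(\frac{35}{12}+\frac{49}{24}\Bigr)o_j=\frac{119}{24}\,o_j .
\]
Summing over the items, we obtain $SW(\B)\ge\frac{119}{216}\,SW(\OO)$.
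\end{proof}

\subsection{Proof of Inequality (\ref{eq:one})}

\begin{lemma}\label{lem:one}
$U\ge\sum_jA_j$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dev} with $w$ the supporting vector of $v_i$ at $O_i$. For $j\in O_i$ let $d_j$ attain the maximum defining $A_j$, and let $d_j=0$ otherwise. Since $F_{ij}\ge F_j$, we get $u_i\ge\sum_{j\in O_i}A_j$. Now sum over the bidders.
\end{proof}

\subsection{Proof of Inequality (\ref{eq:two})}

\begin{lemma}\label{lem:two}
$3U\ge SW(\B)+\sum_j\int_0^\infty D_j(x)\,dx$.
\end{lemma}

\begin{proof}
Fix a bidder $i$. Let $(w_{ij})_j$ be the supporting vector of $v_i$ at her random equilibrium bundle $X_i$. Then $\sum_jw_{ij}=v_i(X_i)$, and $w_{ij}>0$ only if she wins $j$. Observe that
\[
K_{ij}(x)=\tfrac12\bigl(3F_{ij}(x)-1\bigr)^+
\]
is itself the CDF of a non-negative random variable.

\smallskip\noindent\emph{Cap.}
Draw $z_j\sim K_{ij}$ independently of the auction, and apply Lemma~\ref{lem:dev} with $d_j=\min\{b_{ij},z_j\}$ and $w_j=w_{ij}$. If $w_{ij}>0$, then $p_{ij}\le b_{ij}$, so $p_{ij}\le d_j$ whenever $z_j>p_{ij}$. Given the bids and the allocation, the event $z_j>p_{ij}$ has probability $1-K_{ij}(p_{ij})$. Therefore
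\[
u_i\ge\sum_j\Bigl(\E\bigl[w_{ij}\bigl(1-K_{ij}(p_{ij})\bigr)\bigr]-\int_0^\infty(1-G_{ij})(1-K_{ij})\,dx\Bigr).
\]
Comparing this with $u_i=\sum_j\bigl(\E[w_{ij}]-\int_0^\infty(1-G_{ij})\,dx\bigr)$ yields
\begin{equation}\label{eq:cap}
\sum_j\E\bigl[w_{ij}K_{ij}(p_{ij})\bigr]\ge\sum_j\int_0^\infty(1-G_{ij})K_{ij}\,dx .
\end{equation}

\smallskip\noindent\emph{Replay.}
Let $y_{ij}=y_j\one\{j\in X_i\}$. Take an independent run of the whole auction under $\B$, and mark its variables with primes. Apply Lemma~\ref{lem:dev} with $d_j=y'_{ij}$ and $w_j=w'_{ij}$. Given the primed run, the event $p_{ij}\le y'_{ij}$ has probability $F_{ij}(y'_{ij})$. The two runs have the same distribution, so we may then drop the primes:
\[
u_i\ge\sum_j\E\bigl[w_{ij}F_{ij}(y_{ij})-y_{ij}\bigr].
\]
If $w_{ij}>0$, then $y_{ij}=\max\{p_{ij},t_{ij}\}$, and so
\[
3F_{ij}(y_{ij})\ge\max\{3F_{ij}(p_{ij}),\,1\}=1+2K_{ij}(p_{ij}).
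\]
Together with \eqref{eq:cap}, this gives
\[
3u_i\ge\E[v_i(X_i)]+\sum_j\Bigl(\int_0^\infty(1-G_{ij})(3F_{ij}-1)^+\,dx-3\E[y_{ij}]\Bigr).
\]
Sum over the bidders, using $\sum_i\E[y_{ij}]=\E[y_j]=\int_0^\infty\Pr[y_j>x]\,dx$.
\end{proof}

\subsection{Proof of Inequality (\ref{eq:three})}

The last inequality uses only the fact that different players bid independently.

\begin{lemma}\label{lem:three}
For every item $j$ and every $x\ge0$, $\;10\sum_i(1-G_{ij}(x))+D_j(x)\ge\psi(F_j(x))$.
\end{lemma}

\begin{proof}
We suppress $j$ and the argument $x$. Let $r_i=1-G_i$, and let $N$ be the number of bids above $x$. By independence, bidder $i$ is the only one to bid above $x$ with probability $r_iF_i$. Hence
\begin{equation}\label{eq:count}
\sum_ir_i(1+F_i)=\E[N]+\Pr[N=1]\ge2\Pr[N\ge1]=2(1-F).
\end{equation}
Let $I=\{i:F_i\ge1/3\}=\{i:t_i\le x\}$, and let $\chi=\one\{F\ge1/3\}$. If some $i\in I$ is the only one to bid above $x$, then $y\le x$. If $\chi=1$, every bidder belongs to $I$, so $N=0$ also implies $y\le x$. These events are disjoint, and thus
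\[
\Pr[y\le x]\ge\sum_{i\in I}r_iF_i+\chi F .
\]
Substituting this into the definition of $D$,
\[
10\sum_ir_i+D\ \ge\ \sum_{i\in I}(9+6F_i)\,r_i+\sum_{i\notin I}10\,r_i-3+3\chi F .
\]
The coefficient of each $r_i$ is at least $\frac{15}2(1+F_i)$: for $i\in I$ because $F_i\le1$, and for $i\notin I$ because $F_i<1/3$. By \eqref{eq:count}, the right-hand side is therefore at least $12-15F+3\chi F$. This equals $12(1-F)$ when $F\ge1/3$, and exceeds $7$ when $F<1/3$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Incomplete Information}

Suppose now that the XOS valuations are drawn independently, with $\E[v_i([m])]<\infty$, and that each bidder observes only her own. In a \emph{Bayes--Nash equilibrium}, no bidder gains from a deviation that depends on her valuation and her private randomness.

\begin{corollary}
Every Bayes--Nash equilibrium has expected welfare at least $119/216$ times the expected optimal welfare.
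\end{corollary}

\begin{proof}
Take all CDFs and expectations over the valuations as well as the bids. Different players still bid independently, so \eqref{eq:three} holds. Lemma~\ref{lem:dev} holds whenever the pair $(v_i,d)$ is independent of $\bb_{-i}$.

The cap deviation needs no change. For the replay, bidder $i$ keeps her true valuation and resamples the other valuations and all bids. The simulated run has the same distribution as the real one and is independent of $\bb_{-i}$, so \eqref{eq:two} holds.

The quantities $o_j$ and $A_j$ are now functions of the valuation profile. Using the sampling device of~\cite{ST13}, bidder $i$ draws a fresh $\vv'_{-i}$ and plays the deviation of Lemma~\ref{lem:one} for the profile $(v_i,\vv'_{-i})$. This gives $U\ge\sum_j\E[A_j]$ in place of \eqref{eq:one}. Finally, the bound $7A_j+\int_0^\infty\psi(F_j)\,dx\ge\frac{119}{24}o_j$ holds for every value of $o_j$, and hence in expectation.
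\end{proof}

\appendix

\section{Bids Correlated Across Items}\label{app:correlation}

This appendix is not used in our proofs. It concerns the arXiv version of~\cite{CST15}; we have not checked the journal version.

Let $\varphi_{ij}(x)$ be the probability that bidder $i$ wins item $j$ when she bids $x$ on it. Lemma~3.7 of~\cite{CST15}, in the case $y=x$, asserts that for every mixed profile
\[
\E\bigl[v_i(X_i)-v_i(X_i\setminus\{j\})\,\big|\,b_{ij}=x\bigr]
=\varphi_{ij}(x)\,\E\bigl[v_i(X_i\cup\{j\})-v_i(X_i\setminus\{j\})\,\big|\,b_{ij}=x\bigr].
\]
Its proof takes the marginal value of $j$ to be independent of the event $j\in X_i$. However, an opponent who correlates her bids across items can influence both.

For example, take two items and two bidders. Bidder~1 values every non-empty set at $1$ and bids $(\frac12,\frac12)$. Bidder~2 bids $(0,1)$ or $(1,0)$ with equal probability, so $X_1$ is equally likely to be $\{1\}$ or $\{2\}$. For $i=j=1$ and $x=\frac12$, the left-hand side is $\frac12$ and the right-hand side is $\frac12\cdot\frac12$.

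This profile is not an equilibrium. The example refutes that lemma as stated, and we make no claim about the equilibrium inequality derived from it in~\cite{CST15}. The bound of $1.82$ itself holds, by Theorem~\ref{thm:main}. In Lemma~\ref{lem:two}, the weight $w_{ij}$ and the price $p_{ij}$ of the same run always stay inside one expectation, so their joint distribution can be arbitrary.

\end{document}
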